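\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{subsection}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\bn}{\mathbf n}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\SO}{SO}

\title{Initial ideals and multiplicities of tangent cones to Schubert
varieties in all orthogonal Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Raghavan and Upadhyay found square-free initial ideals for the tangent cones to
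Schubert varieties of maximal isotropic subspaces. We treat isotropic subspaces
of every dimension. We determine the minimal primes of the initial ideal and the
length at each of them, and we decide when the ideal is square-free. In general
it is not: the tangent cone itself may be non-reduced and have embedded
components. The method also gives a formula for the multiplicity at every point
of every Schubert variety in every Grassmannian of classical type, in two-step
flag varieties, and in adjoint varieties.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $X$ be the Grassmannian of isotropic $k$-planes in an orthogonal space of
dimension $N$, and let $I$ be the ideal of the tangent cone to a Schubert variety
of $X$ at a torus fixed point. For $N=2k$, Raghavan and Upadhyay~\cite{ru2},
building on~\cite{ru1}, showed that certain initial ideals of $I$ are
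Stanley--Reisner ideals and described the complexes. The purpose of this paper is
to remove the restriction on $k$.

For all $k$ and $N$, we find the minimal primes of the initial ideal and the
length at each (Theorem~\ref{t:main}). The lengths are obtained by applying
divided differences to an equivariant Schubert class. The initial ideal is
square-free exactly when none of these integers exceeds~$1$, and the theorem then
determines it completely. This always happens for $N=2k$. In that case we extend
the theorem of~\cite{ru2} to a class of term orders which, at the base point,
cannot be enlarged (Proposition~\ref{p:sharp}). Square-freeness itself does not
extend to all $k$, whatever the co-ordinates and the term order: the tangent cone
can be non-reduced and can have embedded components
(Proposition~\ref{p:fail}). So the analogue in types $B$ and $D$ of the
conjecture of Li and Yong~\cite{ly2}, that tangent cones in type $A$ are
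Cohen--Macaulay, is false.

The sum of the lengths is the multiplicity. The formula for it holds in every
$G/P$ whose tangent space is graded in at most two steps
(Theorem~\ref{t:mult}). It shows in particular that these multiplicities do not
depend on the characteristic, assumed different from~$2$. Independence of the
characteristic is a question raised in~\cite[\S8]{ly1}.

Initial ideals for ordinary and Lagrangian Grassmannians are found
in~\cite{kr,gr}, and Pfaffian ideals are studied under other term orders
in~\cite{ds,mp}. Knutson~\cite{k1,k2} degenerates affine patches of arbitrary
Schubert varieties to subword complexes. This covers the case $N=2k$ for
lexicographic orders, but it describes the tangent cone only when the patch is a
cone. Multiplicities are known in cominuscule flag varieties (see~\cite{in}), at
cominuscule points~\cite{gk}, and on vexillary Schubert varieties of classical
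type~\cite{ly1,aijk}. To our knowledge, no formula has been available for all
Schubert varieties in the remaining isotropic Grassmannians.

The difficulty is that the tangent space now has co-ordinates of degrees $1$ and
$2$ for the torus. The equations are not homogeneous in the ordinary sense, and
the equivariant class at the point no longer gives the multiplicity. Our
observation is that the tangent cone is an open piece of a normal cone, taken
along an orbit of a symmetric subgroup $K$. This normal cone is stable under a
Borel subgroup of $K$, which allows the variables of degree $2$ to be removed one
at a time. The removal step is modelled on Knutson's geometric vertex
decomposition~\cite{k1}, but it uses roots that need not be simple in $G$, and it
produces multiplicities. The argument for square-freeness adapts that of
Brion~\cite{brion}.

We do not determine the embedded components of the initial ideal, or its Hilbert
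function, when some length exceeds~$1$. Nor do we treat gradings with three or
more steps.

The results are stated in \S\ref{s:theorem}. Sections \ref{s:sweeps}
and~\ref{s:lemmas} are preparatory, and \S\ref{s:proof} contains the proof.

\section{The theorem}\label{s:theorem}

\subsection{The problem}
The base field is algebraically closed, of characteristic not $2$. Subvarieties
are closed, reduced and irreducible. Fix $N\ge3$ and $1\le k\le N/2$, and put
$m=N-2k$ and $i^*=N+1-i$. Let $E$ have a basis $e_1,\dots,e_N$ and the symmetric
form $\langle e_i,e_j\rangle=\delta_{i^*j}$. Let $B\supset T$ be the upper
triangular and diagonal subgroups of $G=\SO(E)$. Write $t_i$ for the weight of
$e_i$, so that $t_{i^*}=-t_i$.

Let $F_i$ be the span of $e_1,\dots,e_i$, and let $X$ be the $G$-orbit of $F_k$.
The $T$-fixed points of $X$ are co-ordinate subspaces, which we identify with
their index sets. The Schubert variety $X(w)$ is the closure of the $B$-orbit of
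the fixed point $w$. Each of its points is a $B$-translate of a fixed point. We
therefore fix a fixed point $v=\{v_1<\dots<v_k\}$ of $X(w)$.

\subsection{Co-ordinates and the tangent cone}\label{ss:coords}
Put $\eps_p=e_{v_p}$ and $\bar\eps_p=e_{v_p^*}$, and let $W$ be the span of the
other $m$ basis vectors. The standard affine neighbourhood $A$ of $v$ consists of
the spans of the vectors
\begin{equation}\label{e:chart}
f_p=\eps_p+y_p+\sum_{q=1}^k\Bigl(z_{pq}-\tfrac12\langle y_p,y_q\rangle\Bigr)
\bar\eps_q\qquad(1\le p\le k),
\end{equation}
where $y_p\in W$ and $(z_{pq})$ is skew-symmetric. Let $y_{p,1},\dots,y_{p,m}$ be
the co-ordinates of $y_p$ in a basis of $W$, which may depend on $p$. The
co-ordinates are \emph{general} if these $k$ bases lie in a suitable dense open
set. Let $R$ be the polynomial ring in the $y_{p,i}$ and the $z_{pq}$, $p<q$. The
ideal $I\subset R$ of the tangent cone is generated by the lowest degree forms of
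the polynomials vanishing on $X(w)\cap A$.

Order the pairs $(p,q)$, $p<q$, componentwise. Call $(p,q)$, and also $z_{pq}$,
\emph{active} if $v_p+v_q\le N$, that is, if the root $t_{v_p}+t_{v_q}$ is
positive. A pair below an active pair is active. Number the active pairs
$1,\dots,\ell$ by decreasing $q$ and, for equal $q$, by decreasing $p$. If
$(p,q)$ has number $j$, put
\[
z_j=z_{pq},\qquad \beta_j=t_{v_p}+t_{v_q}.
\]

\subsection{The term orders}\label{ss:orders}
A term order $\succ$ on $R$ is \emph{admissible} if it satisfies the following
conditions.
\begin{itemize}
\item[(T1)] For $p<q<r<s$ we have
$z_{pq}z_{rs}\succ z_{pr}z_{qs}\succ z_{ps}z_{qr}$. Each inequality is required
only when the variables on its left are active.
\item[(T2)] If $m>0$, monomials are compared first by their $z$-parts. Moreover
$y_{p,1}\succ\dots\succ y_{p,m}$, and $z_{pq}\succ z_{p'q'}$ whenever $(p,q)$ is
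active and $(p',q')<(p,q)$.
\end{itemize}
Condition (T1) ranks the matchings of four indices by the partner of the largest
index. An example is the lexicographic order with $z_1\succ\dots\succ z_\ell$
first, the other $z$'s next, and the $y$'s last.

For $m=0$, our $z_{pq}$ is the variable of~\cite{ru2} in row $v_q^*$ and column
$v_p$, and the active variables form the set called $\mathfrak{ON}$ there. Each
of the three kinds of order in \cite[\S1.6]{ru2} decides between the monomials in
(T1) by the variable in the least row, preferring the larger column. So all of
them are admissible.

\subsection{The integers $c(J,\bn)$}\label{ss:c}
For a $T$-stable subvariety $Z$ and a fixed point $u$, let $\xi_Z(u)$ be the
restriction to $u$ of the equivariant class of $Z$. It is a polynomial in the
characters of $T$, namely the multidegree of $Z$ in the affine neighbourhood of
$u$ \cite[Chapter~8]{ms}. We normalize it so that $\xi_{\{u\}}(u)$ is the product
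of the tangent weights at $u$. For a root $\beta$ with reflection $\sigma_\beta$,
define operators on such functions by
\[
(\sigma_\beta\xi)(u)=\sigma_\beta\bigl(\xi(\sigma_\beta u)\bigr),\qquad
\partial_\beta\xi=\frac{\sigma_\beta\xi-\xi}{\beta}.
\]
The function $\xi_w=\xi_{X(w)}$ is explicit. If $o$ is the $B$-fixed point and
$w=\sigma_{\alpha_1}\cdots\sigma_{\alpha_n}o$ is a shortest expression with
simple roots $\alpha_i$, then
$\xi_w=\partial_{\alpha_1}\cdots\partial_{\alpha_n}\xi_{\{o\}}$. A closed formula
is given in~\cite{billey}.

For $J\subseteq\{1,\dots,\ell\}$ put
\[
D_J=D_\ell\cdots D_1,\qquad
D_j=\begin{cases}\partial_{\beta_j}&\text{if }j\in J,\\
\sigma_{\beta_j}&\text{if }j\notin J.\end{cases}
\]
In $(D_J\xi_w)(v)$, substitute $t_{v_p}=-h_p$ for $1\le p\le k$, and $t_r=0$ for
$e_r\in W$. Write the result as
\[
\sum_{\bn=(n_1,\dots,n_k)}c(J,\bn)\,h_1^{n_1}\cdots h_k^{n_k}.
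\]
When all $n_p\le m$, define the prime ideal
\[
\fp(J,\bn)=(z_j\mid j\in J)+(y_{p,i}\mid 1\le p\le k,\ i\le n_p).
\]

\subsection{The theorem}
\begin{theorem}\label{t:main}
Let $\ini I$ be the initial ideal of $I$ for an admissible term order, in general
co-ordinates.
\begin{enumerate}
\item The $c(J,\bn)$ are non-negative integers, and vanish unless all $n_p\le m$.
The minimal primes of\/ $\ini I$ are the $\fp(J,\bn)$ with $c(J,\bn)\ne0$. The
length of $R/\ini I$ at $\fp(J,\bn)$ is $c(J,\bn)$.
\item The ideal $\ini I$ is square-free if and only if all $c(J,\bn)\le1$. It is
then the Stanley--Reisner ideal $\bigcap_{c(J,\bn)=1}\fp(J,\bn)$.
\item The condition in \textup{(2)} always holds when $N=2k$.
\end{enumerate}
\end{theorem}

For $N=2k$ there are no $y$'s, so no choice of co-ordinates is involved. The
initial ideal is then the same for all admissible orders. Hence its description
in~\cite{ru2}, by domination of monomials, is valid for all of them.

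\subsection{Other flag varieties}\label{ss:other}
Let now $G$ be any connected reductive group, with Borel subgroup and maximal
torus $B\supset T$. Let $v$ be a fixed point of $X=G/P$. We say that $X$ is
\emph{two-step} if there is a cocharacter $\lambda$ of $T$ such that
\begin{itemize}
\item every root $\gamma$ has \emph{degree} $\langle\gamma,\lambda\rangle$
between $-2$ and $2$, and
\item the tangent weights at $v$ are the roots of positive degree.
\end{itemize}
For $G$ simple and adjoint, this holds at every $v$ if the simple roots omitted
from the Levi factor of $P$ have coefficients in the highest root adding up to at
most $2$. This includes all $G/P$ of classical type with $P$ maximal, the
two-step flag varieties of type $A$, and the adjoint varieties of all types.

The roots of even degree form a root system. Let $\Psi_0$ be its set of positive
roots. Given $\Psi_{j-1}$, choose a simple root $\beta_j$ of $\Psi_{j-1}$ of
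degree $-2$, and put
\[
\Psi_j=\sigma_{\beta_j}\Psi_{j-1}=(\Psi_{j-1}\setminus\{\beta_j\})\cup\{-\beta_j\}.
\]
Such a simple root exists as long as $\Psi_{j-1}$ contains a root of degree $-2$.
So the process lists the positive roots of degree $-2$ as
$\beta_1,\dots,\beta_\ell$, and $\Psi_\ell$ contains all roots of degree $2$.

\begin{theorem}\label{t:mult}
If $X$ is two-step, the multiplicity of $X(w)$ at $v$ is the value at $\lambda$
of the polynomial
\[
\bigl((\sigma_{\beta_\ell}+\partial_{\beta_\ell})\cdots
(\sigma_{\beta_1}+\partial_{\beta_1})\,\xi_w\bigr)(v)
=\sum_{J\subseteq\{1,\dots,\ell\}}(D_J\xi_w)(v).
\]
The value of each summand is a non-negative integer.
\end{theorem}

For orthogonal Grassmannians, $\lambda$ is given by $t_{v_p}\mapsto-1$ and
$t_r\mapsto0$ for $e_r\in W$. The numbering of \S\ref{ss:coords} is one of those
just described. Indeed, the roots of degree $0$ in $\Psi_j$ do not depend on $j$.
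If $\beta_j$ were a sum of two roots of $\Psi_{j-1}$, these would be some
$\beta_i$ with $i>j$ and some $t_{v_r}-t_{v_s}$ with $r<s$. The $i$-th pair would
then lie above the $j$-th, contrary to the numbering. So the multiplicity is
$\sum c(J,\bn)$.

\subsection{Examples}
\begin{example}
Let $k=3$, $m\ge3$ and $v=\{1,2,3\}$, and let $X(w)$ be the Schubert divisor.
Then $\xi_w(u)=-(t_1+t_2+t_3)-\sum_{i\in u}t_i$, and the second term is fixed by
every $\sigma_\beta$. The roots $\beta_j$ are $t_2+t_3$, $t_1+t_3$, $t_1+t_2$.
One finds that $(D_\emptyset\xi_w)(v)=-2t_1$ and $(D_{\{1\}}\xi_w)(v)=2$, and
that the other terms vanish. So $\ini I=(z_{23}^2y_{1,1}^2)$ and the multiplicity
is $4$, whereas the value of $\xi_w(v)$ at $\lambda$ is $6$. As a check, the
lowest form of the equation $\det(z_{pq}-\frac12\langle y_p,y_q\rangle)$ is
$-\frac12\langle\eta,\eta\rangle$, where $\eta=z_{23}y_1-z_{13}y_2+z_{12}y_3$.
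\end{example}

\begin{proposition}\label{p:fail}
Let $k\ge2$. If $m\ge3$, some Schubert variety in $X$ has a non-reduced tangent
cone. If $m\ge5$, some Schubert variety has a tangent cone with an embedded
component.
\end{proposition}
\begin{proof}
Take $i=k$ in the first case and $i=k+1$ in the second, and let
$Z=\{V\in X\mid V\cap F_i^\perp\ne0\}$. The isotropic lines in $F_i^\perp$ form a
quadric of rank $N-2i\ge3$, which is irreducible. The $V$ containing a given
isotropic line form an irreducible variety. So $Z$ is irreducible. Being
$B$-stable, it is a Schubert variety.

Take $v=\{1,2\}\cup\{r^*\mid 3\le r\le k\}$. Put $z=z_{12}$,
$g_{pq}=\frac12\langle y_p,y_q\rangle$ and $c_p=\langle y_p,e_{k+1}\rangle$. By
\eqref{e:chart}, $Z\cap A$ is the locus where
\[
\begin{pmatrix}-g_{11}&z-g_{12}&c_1\\-z-g_{12}&-g_{22}&c_2\end{pmatrix}
\]
has rank at most $1$, the last column being omitted if $i=k$. The lowest forms of
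the minors give $z^2\in I$, and also $c_1z,c_2z\in I$ if $i=k+1$.

The ideal of $Z\cap A$ is homogeneous when the $y$'s have degree $1$ and the
$z$'s degree $2$. So if $z$ were in $I$, some function $z-g(y)$ would vanish on
$Z\cap A$. But we can choose $y$ with $c_1=c_2=0$ and $g_{12}^2\ne g_{11}g_{22}$
(the condition on the $c_p$ is not needed if $i=k$). Then two different values of
$z$ give points of $Z$. Hence $z\notin I$, and $I$ is not radical.

For $i=k+1$, the annihilator of $z$ in $R/I$ contains $(z,c_1,c_2)$, which has
height $3$ in $R$. All minimal primes of $I$ have height $\operatorname{codim}Z$,
which is at most $2$ by the determinantal description. So $I$ has an embedded
prime.
\end{proof}

\begin{proposition}\label{p:sharp}
Let $N=2k$ and $v=\{1,\dots,k\}$. A term order gives the initial ideals of
Theorem~\ref{t:main} for all $w$ if and only if it is admissible.
\end{proposition}
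\begin{proof}
Let $\succ$ give those initial ideals. We must prove (T1), all pairs being
active. The matrices $(z_{pq})$ of rank at most $2$ form the chart of a Schubert
variety, whose ideal is generated by the Pfaffians of size $4$. Each of these
spans its weight space in the ideal, so it has the same initial term for $\succ$
as for an admissible order. This gives the first inequality of (T1).

The second inequality is a product of inequalities
\begin{equation}\label{e:adjacent}
z_{pr}\,z_{p+1,r+1}\succ z_{p,r+1}\,z_{p+1,r}\qquad(p+1<r),
\end{equation}
so it suffices to prove these. For $p=1$, use the Schubert variety
$V\cap F_2\ne0$, on which the first two rows of $(z_{pq})$ are dependent. In the
relevant weight its ideal is spanned by $z_{12}z_{r,r+1}$ and the difference of
the two sides of \eqref{e:adjacent}. The initial term of that difference is
therefore prescribed.

For $p>1$, rename $p-1,p,p+1,r,r+1$ as $1,\dots,5$. The Pfaffian ideal contains
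the following cubic, which appears in \cite[\S1.9]{ru2}:
\[
z_{13}z_{24}z_{35}-z_{13}z_{25}z_{34}-z_{14}z_{23}z_{35}+z_{15}z_{23}z_{34}.
\]
There are six monomials of this weight. The quotient ring is a Pl\"ucker algebra
of $2$-planes, and has dimension three in this weight. For an admissible order
the three initial monomials are thus $z_{13}z_{23}z_{45}$, $z_{12}z_{34}z_{35}$
and $z_{13}z_{24}z_{35}$. Only the last of these occurs in the cubic, so it is
the initial term for $\succ$ too. Hence $z_{24}z_{35}\succ z_{25}z_{34}$.
\end{proof}

\section{Normal cones and sweeps}\label{s:sweeps}
In this section $X$ is any two-step flag variety, as in \S\ref{ss:other}. We
write $U_\gamma=\{g_\gamma(a)\}$ for the root subgroups.

\subsection{The tangent cone as a normal cone}\label{ss:normal}
The product of the $U_\gamma$ of positive degree maps isomorphically onto a
neighbourhood $A$ of $v$. This gives co-ordinates $y$ of degree $1$ and $z$ of
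degree $2$ on $A$. The $U_\gamma$ of degree $2$ are central in the product, so
each of them acts by translating one co-ordinate $z$. We call $z_j$ the
co-ordinate translated by $U_{-\beta_j}$. In the orthogonal case we use the
co-ordinates \eqref{e:chart}, which have the same properties.

Let $K$ be the identity component of the centralizer of $\lambda(-1)$. Its roots
are those of even degree. Let $B_j\supset T$ be the Borel subgroup of $K$ with
roots $\Psi_j$, so that $B_0=B\cap K$. The orbit $M=Kv$ is closed and smooth, and
$M\cap A=\{y=0\}$. Let $\cN$ be the normal bundle of $M$ in $X$. The group $K$
acts on it. Its part over $M\cap A$ is again an affine space with co-ordinates
$y,z$, and we denote this also by $A$. The $U_\gamma$ of degree $2$ act on it by
the same translations.

For a subvariety $Z\subset X$, let $C(Z)\subset\cN$ be the normal cone of
$Z\cap M$ in $Z$. It is a closed subscheme of pure dimension $\dim Z$, or empty
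\cite[B.6.6]{fulton}.

\begin{lemma}\label{l:cone}
Let $Z$ be stable under $B_j$. Then $C(Z)$ is stable under $B_j$ and under
scaling of the fibres of $\cN$. The scheme $C(Z)\cap A$ is the tangent cone to
$Z$ at $v$, and $\xi_{C(Z)}(u)=\xi_Z(u)$ for all fixed points $u\in M$.
\end{lemma}
\begin{proof}
The first assertion holds because $K$ preserves $M$. The ideal of $Z\cap A$ is
homogeneous for $\lambda$. A monomial of $\lambda$-degree $d$ and of degree $e$
in the $y$'s has ordinary degree $(d+e)/2$. So, in a $\lambda$-homogeneous
polynomial, the terms of least ordinary degree are the terms of least degree in
the $y$'s. The former give the ideal of the tangent cone, and the latter give
that of $C(Z)\cap A$.

Passing to these terms preserves the $T$-graded Hilbert series, and therefore the
multidegree at $v$. The other fixed points of $M$ are translates of $v$ by the
Weyl group of $K$, and the same argument applies in the translated charts.
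\end{proof}

\subsection{Sweeps}\label{ss:sweep}
Let $Y$ be either $X$ or $\cN$, and let $Z\subset Y$ be a $B_{j-1}$-stable
subvariety. Put $\beta=\beta_j$. Let $P_\beta\supset B_{j-1}$ be the minimal
parabolic subgroup of $K$ belonging to $\beta$. It also contains $B_j$. Set
\[
\Gamma=\{(gB_{j-1},x)\mid g\in P_\beta,\ x\in gZ\}\subset
P_\beta/B_{j-1}\times Y=\PP^1\times Y .
\]
This is a fibre bundle over $\PP^1$ with fibre $Z$. With $\pi$ the projection to
$Y$, define the cycle $\partial_\beta Z=\pi_*[\Gamma]$. It is zero if
$P_\beta Z=Z$, and is otherwise $P_\beta Z$ taken with the degree of
$\pi|_\Gamma$. Both $\partial_\beta Z$ and the translate $\sigma_\beta Z$ are
$B_j$-stable. We extend these operations linearly to cycles.

The fibres of $\Gamma$ over the two fixed points of $\PP^1$ are $Z$ and
$\sigma_\beta Z$. The tangent weights of $\PP^1$ at these points are $-\beta$ and
$\beta$. The localization formula on $\PP^1$ therefore gives
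\begin{equation}\label{e:classes}
\xi_{\sigma_\beta Z}=\sigma_\beta\xi_Z,\qquad
\xi_{\partial_\beta Z}=\frac{\xi_Z}{-\beta}+\frac{\sigma_\beta\xi_Z}{\beta}
=\partial_\beta\xi_Z .
\end{equation}

\subsection{A sweep in the chart}\label{ss:graph}
Write $a=z_j$ and $A=\Aff^1\times A^0$, where $A^0=\{a=0\}$. Give $\PP^1$ the
co-ordinate $a\mapsto g_{-\beta}(-a)B_{j-1}$, and put
$\Gamma^0=\Gamma\cap(\PP^1\times A^0)$. The group $U_{-\beta}$ preserves $\Gamma$
and translates the first factor of $A$. Hence
$\Gamma\cap(\PP^1\times A)\cong\Aff^1\times\Gamma^0$. So $\Gamma^0$ is either
empty or a variety that dominates $\PP^1$. It has the following properties.
\begin{itemize}
\item[(a)] Its part with $a\ne\infty$ is $Z\cap A$. Indeed, $(a,x)\in\Gamma^0$
means that $g_{-\beta}(a)x\in Z$.
\item[(b)] If $F$ is its scheme-theoretic fibre over $\infty$, then
$\sigma_\beta Z\cap A=\Aff^1\times F$.
\item[(c)] We have $\partial_\beta Z\cap A=\Aff^1\times\pi_*[\Gamma^0]$.
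\end{itemize}
In particular, if $Z$ misses $A$, so do $\sigma_\beta Z$ and $\partial_\beta Z$.

\section{Subvarieties of $\PP^1\times A^0$}\label{s:lemmas}
No group is needed in this section. Let $A^0$ be an affine space with
co-ordinate ring $R^0$, and let $\Gamma^0\subset\PP^1\times A^0$ be a subvariety
not contained in $\{\infty\}\times A^0$. Let $\pi$ be the projection to $A^0$,
let $a$ be the co-ordinate on $\PP^1$, and put $b=1/a$. Let $\fa\subset R^0[a]$
and $\fb\subset R^0[b]$ be the ideals of $\Gamma^0$ in the two charts. Let
$\fa^-\subset R^0$ be the ideal of the fibre $F$ over $\infty$, and let
$\fa^+=\fa\cap R^0$ be the ideal of $\pi(\Gamma^0)$.

\subsection{Limits}\label{ss:limits}
Let $\omega$ assign integer weights to the variables, with
$\omega(a)=-\omega(b)>0$. We write $\ini_\omega$ for the ideal of forms of
highest weight. It defines the flat limit of a subscheme under the corresponding
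one-parameter group. The limit of a pure-dimensional subscheme is
pure-dimensional, and its cycle depends only on the cycle of the subscheme. The
resulting operation $\ini_\omega$ on cycles commutes with proper push-forward
\cite[\S11.1]{fulton}. A term order agrees with some $\ini_\omega$ on any finite
set of ideals and monomials, so it too acts on cycles.

\begin{lemma}\label{l:limit}
If\/ $\ini_\omega\fb=(\ini_\omega\fa^-)R^0[b]$, then
\[
\ini_\omega[V(\fa)]=\Aff^1\times\ini_\omega[F]
+\{0\}\times\ini_\omega\pi_*[\Gamma^0].
\]
\end{lemma}
\begin{proof}
By hypothesis, the limit of $[\Gamma^0]$ in $\PP^1\times A^0$ agrees with
$\PP^1\times\ini_\omega[F]$ away from $a=0$. So it equals
$\PP^1\times\ini_\omega[F]+\{0\}\times\Delta$ for some cycle $\Delta$. The map
$\pi_*$ kills the first summand. Hence $\Delta=\ini_\omega\pi_*[\Gamma^0]$. Now
restrict to $a\ne\infty$.
\end{proof}

\subsection{The birational case}
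\begin{lemma}\label{l:birational}
Suppose that $\pi(\Gamma^0)$ is normal and that $\Gamma^0\to\pi(\Gamma^0)$ is
birational.
\begin{enumerate}
\item For $i\ge1$, the coefficients of $a^i$ in the elements of $\fa$ of degree
at most $i$ in $a$ form the ideal $\fa^-$.
\item If $F$ is normal or empty, then $\Gamma^0$ is normal.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\cI$ be the ideal sheaf of $\Gamma^0$. By normality,
$H^0(\cO_{\Gamma^0})=R^0/\fa^+$. This is a quotient of $R^0$, so $H^1(\cI)=0$.
Since $b$ is a non-zero-divisor on $\Gamma^0$, there are exact sequences
\[
0\to\cI(i-1)\to\cI(i)\to\fa^-\to0,
\]
whose last term lives on the affine scheme $\{\infty\}\times A^0$. By induction,
$H^1(\cI(i))=0$ for all $i\ge0$. So $H^0(\cI(i))\to\fa^-$ is onto for $i\ge1$.
This is~(1).

For (2), let $\nu$ be the normalization of $\Gamma^0$, and put
$\mathcal Q=\nu_*\cO/\cO_{\Gamma^0}$. Both $\nu_*\cO$ and $\cO_{\Gamma^0}$ have
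$R^0/\fa^+$ as their ring of global sections. Also $H^1(\cO_{\Gamma^0})=0$,
because $H^1(\cO_{\PP^1\times A^0})$ and $H^2(\cI)$ vanish. Hence
$H^0(\mathcal Q)=0$. A variety is normal along a normal Cartier divisor, so the
support of $\mathcal Q$ misses $a=\infty$. That support is therefore affine, and
$\mathcal Q=0$.
\end{proof}

\section{The proof}\label{s:proof}

\subsection{Setting it up: the multiplicity}\label{ss:setup}
Let $X$ be two-step, and let $Z$ be a cycle on $\cN$ that is stable under $B_j$
and under scaling of the fibres. For $J\subseteq\{j+1,\dots,\ell\}$, put
$Z_J=D_\ell\cdots D_{j+1}Z$. Here $D_i$ is the operation $\partial_{\beta_i}$ or
$\sigma_{\beta_i}$ of \S\ref{ss:sweep}, according as $i$ is or is not in $J$. The
cycle $Z_J$ is stable under $B_\ell$, which contains all the translations in the
$z$'s. With \eqref{e:classes} this gives
\begin{equation}\label{e:CJ}
Z_J\cap A=(z\text{-space})\times C_J,\qquad
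\xi_{C_J}(0)=(D_\ell\cdots D_{j+1}\xi_Z)(v),
\end{equation}
where $C_J$ is a $T$-stable cycle in the $y$-space. It is effective if $Z$ is.

\begin{proof}[Proof of Theorem~\ref{t:mult}]
All the cycles just considered meet $A$ in cones, because they are stable under
both $\lambda$ and scaling of the fibres. Write $\deg$ for the degree of such a
cone.

Let $Z\subset\cN$ be a subvariety stable under $B_{j-1}$ and scaling, and let
$\Gamma^0$ be as in \S\ref{ss:graph}. Take $\omega(a)=1$, with all weights on
$A^0$ zero. The ideal $\fb$ is prime and does not contain $b$, or it is the unit
ideal. So its forms of least degree in $b$ generate $\fa^-R^0[b]$.
Lemma~\ref{l:limit} and (a)--(c) of \S\ref{ss:graph} now give
\[
\deg Z=\deg\sigma_{\beta_j}Z+\deg\partial_{\beta_j}Z .
\]
Apply this repeatedly, starting with the cycle of $C(X(w))$. By
Lemma~\ref{l:cone}, the multiplicity of $X(w)$ at $v$ is $\sum_J\deg C_J$. The
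cocharacter $\lambda$ acts on the $y$-space with all weights equal to $1$. So
$\deg C_J$ is the value of $\xi_{C_J}(0)$ at $\lambda$. By \eqref{e:CJ} and
Lemma~\ref{l:cone}, this polynomial is $(D_J\xi_w)(v)$.
\end{proof}

\subsection{The main lemma}
From now on $X$ is an orthogonal Grassmannian, and $\ini$ refers to an admissible
order. For a cycle on $\cN$, we take $\ini$ of its intersection with $A$.

\begin{lemma}\label{l:main}
For a $B_{j-1}$-stable cycle $Z$ on $\cN$,
\[
\ini Z=\ini(\sigma_{\beta_j}Z)+\{z_j=0\}\cap\ini(\partial_{\beta_j}Z).
\]
\end{lemma}
\begin{proof}
We may assume that $Z$ is a subvariety meeting $A$. Let $(p,q)$ be the $j$-th
pair, so that $a=z_{pq}$, and put $\beta=\beta_j$. By \S\ref{ss:graph}, it is
enough to verify the hypothesis of Lemma~\ref{l:limit} for a weight $\omega$ that
represents the term order.

Let $E'$ be the span of the $\eps_r$ and $\bar\eps_r$. Then
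$K=\SO(E')\times\SO(W)$, and $\cN$ consists of the pairs $(V',\phi)$ with
$V'\in M$ and $\phi\in\operatorname{Hom}(V',W)$. In the chart, $V'$ has the basis
$f_r=\eps_r+\sum_sz_{rs}\bar\eps_s$, and $\phi(f_r)=y_r$. The element
$g_\beta(b)$ is given by
\[
\bar\eps_q\mapsto\bar\eps_q+b\eps_p,\qquad
\bar\eps_p\mapsto\bar\eps_p-b\eps_q,
\]
and fixes the other basis vectors. On $A^0$, where $z_{pq}=0$, it fixes $f_p$ and
$f_q$. It sends any other $f_r$ to $f_r+bz_{rq}\eps_p-bz_{rp}\eps_q$. Adding
$-bz_{rq}f_p+bz_{rp}f_q$ restores the standard form of the basis. So $g_\beta(b)$
preserves $A^0$, and acts on it by
\begin{equation}\label{e:subst}
\begin{aligned}
z_{rs}&\mapsto z_{rs}+b\,(z_{rp}z_{qs}-z_{rq}z_{ps}),\\
y_r&\mapsto y_r+b\,(z_{rp}y_q-z_{rq}y_p)
\end{aligned}
\qquad(r,s\notin\{p,q\}).
\end{equation}
The variables with an index in $\{p,q\}$ are fixed.

In $P_\beta/B_{j-1}$ we have
$g_{-\beta}(-a)B_{j-1}=g_\beta(-1/a)\sigma_\beta B_{j-1}$. Thus
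$(b,x)\in\Gamma^0$ means that $g_\beta(b)x\in\sigma_\beta Z$. In other words,
$\fb$ is the image of $\fa^-R^0[b]$ under the substitution \eqref{e:subst}.

Call the $y$'s and $z_j,\dots,z_\ell$ \emph{live}. The group $B_{j-1}$ contains
the translations in all the other variables. So $\fa$, and with it $\fb$ and
$\fa^-$, is generated by polynomials in the live variables (and $b$). We may
therefore set the other variables equal to zero throughout. The substitution
remains an automorphism, since it only adds to some variables polynomials in the
fixed ones.

No live pair lies above $(p,q)$. Hence, for $r,s\notin\{p,q\}$, the variable
$z_{qs}$ can be live only if $s<p$, and $z_{pr}$ can be live only if $r<q$. In a
surviving product $z_{pr}z_{qs}$, then, $q$ is the largest of the four indices,
and its partner $s$ is smaller than $p$. By (T1), and up to signs,
\[
a\,z_{rs}\succ z_{pr}z_{qs}.
\]
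The same holds with $r$ and $s$ interchanged. A surviving $z_{rp}$ or $z_{rq}$ in
the second line of \eqref{e:subst} belongs to a pair below $(p,q)$. By (T2),
$a\,y_{r,i}$ exceeds the product of that variable with any $y$-variable.

Choose $\omega$ to respect these finitely many inequalities as well. Since
$\omega(b)=-\omega(a)$, the substitution adds to each variable only terms of
smaller weight. It therefore preserves the initial form of every polynomial, and
$\ini_\omega\fb=(\ini_\omega\fa^-)R^0[b]$.
\end{proof}

\subsection{The minimal primes}\label{ss:primes}
We prove Theorem~\ref{t:main}(1) more generally, for any $B_j$-stable subvariety
$Z\subset X$. Let $I_Z$ be the ideal of its tangent cone at $v$. For
$J\subseteq\{j+1,\dots,\ell\}$, define $c_Z(J,\bn)$ from
$(D_\ell\cdots D_{j+1}\xi_Z)(v)$ as in \S\ref{ss:c}. We claim that, in general
co-ordinates,
\begin{equation}\label{e:cycle}
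[V(\ini I_Z)]=\sum_{J,\bn}c_Z(J,\bn)\,[V(\fp(J,\bn))].
\end{equation}
By \S\ref{ss:limits} the scheme $V(\ini I_Z)$ is pure-dimensional. So this
formula accounts for all its minimal primes.

Apply Lemma~\ref{l:main} repeatedly to the cycle of $C(Z)$. By
Lemma~\ref{l:cone} and \eqref{e:CJ},
\[
[V(\ini I_Z)]=\sum_J\{z_i=0\text{ for }i\in J\}\times\ini C_J .
\]
The substitution in \S\ref{ss:c} is restriction to the subtorus that scales the
vectors $y_1,\dots,y_k$ with weights $h_1,\dots,h_k$. By \eqref{e:CJ}, the
multidegree of $C_J$ for this subtorus is $\sum_\bn c_Z(J,\bn)h^\bn$. The cycle
$\ini C_J$ has the same multidegree.

In general co-ordinates, the initial ideal of each component of $C_J$ is a
multigraded generic initial ideal. It is therefore Borel-fixed
\cite[\S1.1]{cdg}, and its minimal primes have the form
$(y_{p,i}\mid i\le n_p)$ with all $n_p\le m$. Such a prime has multidegree
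$h^\bn$, and these monomials are linearly independent. So the prime occurs in
$\ini C_J$ with coefficient $c_Z(J,\bn)$. This proves \eqref{e:cycle}.

Only finitely many cycles $C_J$ arise here and in \S\ref{ss:squarefree}. One
dense open set of co-ordinates thus serves for all of them.

\subsection{The square-free case}\label{ss:squarefree}
If $\ini I$ is square-free, then all the lengths $c(J,\bn)$ are at most $1$. For
the converse we need the following theorem of Brion~\cite{brion}; see
\cite[\S2]{cdg} for the statement about initial ideals.
\begin{quote}\sl
A subvariety of a product of projective spaces whose multidegree has all its
coefficients at most $1$ is normal. All initial ideals of its multihomogeneous
ideal are square-free.
\end{quote}
Theorem~\ref{t:main}(2) follows from the case $j=0$ of the next statement.

\begin{proposition}
Let $Z\subset X$ be a $B_j$-stable subvariety containing $v$, with all
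$c_Z(J,\bn)\le1$. Then $Z\cap A$ is normal and $\ini I_Z$ is square-free.
\end{proposition}
\begin{proof}
We use descending induction on $j$. For $j=\ell$ we have
$Z\cap A=(z\text{-space})\times C$, where $C$ is a cone in the $y$-space. If
$m=0$ there is nothing to prove. Otherwise adjoin one new variable to each $y_p$.
The ideal of $C$ then defines a subvariety of $(\PP^m)^k$ with the same
multidegree, and $C$ is an affine chart of it. Brion's theorem gives both
assertions.

Now let $Z$ be $B_{j-1}$-stable. Put $\beta=\beta_j$, $Z^-=\sigma_\beta Z$ and
$Z^+=P_\beta Z$. By \eqref{e:classes}, $c_Z(J,\bn)=c_{Z^-}(J,\bn)$ for
$j\notin J$. If $Z^+=Z$, then $Z=Z^-$ and the induction hypothesis applies to
$Z$. Otherwise $\partial_\beta Z=dZ^+$ with $d\ge1$, and
\[
c_Z(J\cup\{j\},\bn)=d\,c_{Z^+}(J,\bn)\qquad(j\notin J).
\]
Since $v\in Z^+$, some $c_{Z^+}(J,\bn)$ is non-zero, by \eqref{e:cycle}. Hence
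$d=1$, and the induction hypothesis applies to $Z^+$. It also applies to $Z^-$,
unless $v\notin Z^-$. In that case $Z^-$ misses $A$, because $\lambda$ contracts
$A$ to $v$, and the ideals attached to $Z^-$ below are the unit ideal.

The variety $\Gamma^0$ of \S\ref{ss:graph}, formed in $X$, thus satisfies all the
hypotheses of Lemma~\ref{l:birational}. So $Z\cap A$ is normal. The ideals
$\fa^\pm$ are those of $Z^\pm\cap A^0$. Let $H^\pm\subset R^0$ be the initial
ideals of their tangent cone ideals. They are square-free, and
$H^+\subseteq H^-$. Put
\[
H=H^+R+aH^-R=H^-R\cap(H^+R+aR).
\]
This ideal is square-free. By \eqref{e:cycle} for $Z$, $Z^-$ and $Z^+$, it has
the same zero set as $\ini I_Z$. Therefore $\ini I_Z\subseteq H$.

It remains to compare Hilbert series. We use the grading by $\lambda$, for which
the series is unchanged on passing to a tangent cone or to an initial ideal.
Filter $R/\fa$ by the degree in $a$. By Lemma~\ref{l:birational}(1), the
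successive quotients are $R^0/\fa^+$ and the $a^i(R^0/\fa^-)$ with $i\ge1$. On
the other hand,
\[
R/H=R^0/H^+\oplus\bigoplus_{i\ge1}a^i(R^0/H^-).
\]
So $\ini I_Z$ and $H$ have the same Hilbert series, and they are equal.
\end{proof}

Finally we prove Theorem~\ref{t:main}(3). If $N=2k$, then $K=G$ and there are no
$y$'s. A $B_{j-1}$-stable subvariety of $X$ is then a Schubert variety for the
Borel subgroup $B_{j-1}$ of $G$, and $\beta_j$ is a simple root for this Borel
subgroup. The sweep of a Schubert variety by a simple root is zero or birational,
by the Bruhat decomposition. Hence each cycle $D_JX(w)$ is zero or a single
subvariety with coefficient $1$. By \eqref{e:CJ}, it meets $A$ in the empty set
or in the whole of $A$. So $(D_J\xi_w)(v)$ is $0$ or $1$.\qed

\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}

\bibitem{aijk} D.~Anderson, T.~Ikeda, M.~Jeon and R.~Kawago, \emph{The
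multiplicity of a singularity in a vexillary Schubert variety},
arXiv:2112.07375.

\bibitem{billey} S.~Billey, \emph{Kostant polynomials and the cohomology ring for
$G/B$}, Duke Math. J. \textbf{96} (1999), 205--224.

\bibitem{brion} M.~Brion, \emph{Multiplicity-free subvarieties of flag
varieties}, Contemp. Math. \textbf{331} (2003), 13--23.

\bibitem{cdg} A.~Conca, E.~De~Negri and E.~Gorla, \emph{Radical generic initial
ideals}, arXiv:2108.10115.

\bibitem{ds} E.~De~Negri and E.~Sbarra, \emph{Gr\"obner bases of ideals
cogenerated by Pfaffians}, arXiv:1006.3219.

\bibitem{fulton} W.~Fulton, \emph{Intersection Theory}, second edition, Springer,
1998.

\bibitem{gr} S.~R.~Ghorpade and K.~N.~Raghavan, \emph{Hilbert functions of points
on Schubert varieties in the symplectic Grassmannian}, arXiv:math/0409338.

\bibitem{gk} W.~Graham and V.~Kreiman, \emph{Cominuscule points and Schubert
varieties}, arXiv:1701.05956.

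\bibitem{in} T.~Ikeda and H.~Naruse, \emph{Excited Young diagrams and equivariant
Schubert calculus}, arXiv:math/0703637.

\bibitem{k1} A.~Knutson, \emph{Schubert patches degenerate to subword complexes},
arXiv:0801.4114.

\bibitem{k2} A.~Knutson, \emph{Frobenius splitting, point-counting, and
degeneration}, arXiv:0911.4941.

\bibitem{kr} V.~Kodiyalam and K.~N.~Raghavan, \emph{Hilbert functions of points
on Schubert varieties in the Grassmannian}, arXiv:math/0206121.

\bibitem{ly1} L.~Li and A.~Yong, \emph{Some degenerations of Kazhdan--Lusztig
ideals and multiplicities of Schubert varieties}, arXiv:1001.3437.

\bibitem{ly2} L.~Li and A.~Yong, \emph{Kazhdan--Lusztig polynomials and drift
configurations}, Algebra Number Theory \textbf{5} (2011), 595--626.

\bibitem{mp} E.~Marberg and B.~Pawlowski, \emph{Gr\"obner geometry for
skew-symmetric matrix Schubert varieties}, arXiv:2010.00653.

\bibitem{ms} E.~Miller and B.~Sturmfels, \emph{Combinatorial Commutative
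Algebra}, Springer, 2005.

\bibitem{ru1} K.~N.~Raghavan and S.~Upadhyay, \emph{Hilbert functions of points
on Schubert varieties in orthogonal Grassmannians}, arXiv:0704.0542.

\bibitem{ru2} K.~N.~Raghavan and S.~Upadhyay, \emph{Initial ideals of tangent
cones to Schubert varieties in orthogonal Grassmannians}, arXiv:0710.2950.

\end{thebibliography}
\end{document}
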